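\documentclass{amsart}

\usepackage[enableskew,vcentermath]{youngtab}

\newcommand{\mread}{\operatorname{read}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\eps}{\varepsilon}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\NW}{\mathit{NW}}
\newcommand{\SE}{\mathit{SE}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Staircase skew Schur functions, one cell at a time]
{The Schur $P$-expansion of staircase skew\\ Schur functions, one cell at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of Ardila and Serrano's theorem that the
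staircase skew Schur function $s_{\delta_n/\mu}$ is a sum of Schur
$P$-functions, one for each $\delta_n/\mu$--compatible shifted tableau. The only
combinatorial rule that we assume is the one for multiplying a Schur
$P$-function by $x_1+x_2+\cdots$. Our argument expands, more generally, every
product $P_\nu\, s_{\delta_n/\mu}$.
\end{abstract}

\maketitle

\section{Introduction}

Schur functions and Schur $P$-functions are both generating functions for
tableaux, of ordinary and of shifted shape respectively. The former span the
ring of symmetric functions, while the latter span only the subring $\Gamma$
generated by the odd power sums \cite{Mac95}. A skew Schur function rarely lies
in $\Gamma$, but it does when its outer shape is the staircase $\delta_n$.
Stanley conjectured that it is then a nonnegative combination of $P$-functions.
Ardila and Serrano \cite{AS12} proved this, and showed that the coefficients
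count the shifted tableaux which are compatible with $\delta_n/\mu$ in the sense
of Shimozono \cite{Shi99}. DeWitt \cite{Dew12} obtained the positivity
independently.

Our aim is to derive the full formula of \cite{AS12} from the rule for adding one
cell to a strict partition. We first allow the shifted tableaux to grow from an
arbitrary shape $\nu$, so that the formula becomes one for
$P_\nu\, s_{\delta_n/\mu}$. A local check shows that its two sides obey the same
recurrence in $\nu$. The recurrence lets us make the first row of $\nu$ as long
as we like. A long first row splits off, and we finish by induction on the number
of variables.

The earlier proofs that we know rest on considerably more theory. The one in
\cite{AS12} combines Shimozono's form of the Littlewood--Richardson rule,
Stembridge's Schur expansion of $P_\lambda$ \cite{Ste89}, and an analysis of
shifted jeu de taquin in eight cases. Choi and Kwon \cite{CK18} deduce the
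formula from the theory of crystals for the queer Lie superalgebra
\cite{GJKKK14}. Hamaker, Marberg, and Pawlowski \cite{HMP19} recover the
positivity from their work on involution Stanley symmetric functions, and
Hamaker, Morales, Pak, Serrano, and Williams \cite{HMPSW} prove it bijectively
using Worley--Sagan insertion. We need none of these results.

Several of our ideas do have precedents. Proposition \ref{prop:commute} is a form
of the observation in \cite[Section 5]{AS12} that a slide preserves
compatibility. We prove it afresh, using Fomin's local description of a slide
\cite[A1.2]{Sta99}, which leaves just one configuration to examine. Walks through
strict partitions appear in the lowest weight conditions of \cite{GJKKK14,CK18}.
Buch, Kresch, and Tamvakis \cite{BKT04} derive Littlewood--Richardson rules from
the full Pieri rules, and Molev and Sagan \cite{MS99} and Knutson and Tao
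\cite{KT03} determine equivariant structure constants by a recurrence coming from
the one-cell rule. In place of the longer Pieri rules or the equivariant
parameters we use the long first row. This step was suggested by Harish-Chandra's
principle that an invariant differential operator is determined by its behavior
far from the walls of a Weyl chamber.

Section \ref{sec:prelim} fixes notation and lists the three textbook facts that
we use. In Section \ref{sec:main} we state the theorem of Ardila and Serrano,
Theorem \ref{th:main}, and its extension to products. In Section \ref{sec:cell}
we establish the key proposition on adding a cell, and in Section
\ref{sec:proof} we prove both theorems. Section \ref{sec:further} raises two
questions.

\section{Preliminaries}\label{sec:prelim}

We draw shapes in English notation, pad partitions with zeros, and write $\mu'$
for the conjugate of $\mu$. A partition is \emph{strict} if its nonzero parts are
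distinct. Its \emph{shifted shape} is obtained by indenting row $i$ by $i-1$
cells. Let $\eps_i$ be the $i$th unit vector. For a strict partition $\eta$,
\begin{equation}\label{eq:add}
\eta+\eps_i \text{ is a strict partition}
\quad\Longleftrightarrow\quad
i=1 \ \text{ or }\ \eta_{i-1}\ge \eta_i+2 .
\end{equation}

The \emph{content} $\wt(T)$ of a filling $T$ is the vector whose $i$th coordinate
counts the entries equal to $i$ or $i'$, and we put $x^T=x^{\wt(T)}$. The
\emph{skew Schur function} $s_{\lambda/\mu}$ is the sum of $x^T$ over the fillings
of $\lambda/\mu$ by positive integers which increase weakly along rows and
strictly down columns.

A \emph{shifted SSYT} is a filling of a shifted shape from the alphabet
$1'<1<2'<2<\cdots$, weakly increasing along rows and down columns, in which no
primed letter is repeated in a row, no unprimed letter is repeated in a column,
and the main diagonal is unprimed. The \emph{Schur $P$-function} $P_\lambda$ is
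the sum of $x^T$ over the shifted SSYT of shape $\lambda$. A \emph{shifted SYT}
$U$ is a shifted SSYT whose entries are $1,2,\ldots,d$, each used once. We denote
its shape by $\sh(U)$. Two entries $i<j$ of $U$ form an \emph{ascent} $(i,j)$ if
$j$ lies weakly north and strictly east of $i$. The entry $i$ is a \emph{descent}
if $i+1$ lies strictly south and weakly west of $i$.

Let $p_k=x_1^k+x_2^k+\cdots$, and let $\omega$ be the ring involution of the
symmetric functions with $\omega(p_k)=(-1)^{k-1}p_k$. We use the following
standard facts, the last two only in the closing lines of the proof.
\begin{itemize}
\item[(F1)] For every strict partition $\nu$ we have
$p_1P_\nu=\sum_i P_{\nu+\eps_i}$, summing over those $i$ for which $\nu+\eps_i$
is a strict partition \cite[III, (8.15) with $r=1$]{Mac95}.
\item[(F2)] Each $P_\lambda$ lies in $\Gamma=\QQ[p_1,p_3,\ldots]$, and hence is
fixed by $\omega$ \cite[III.8]{Mac95}.
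\item[(F3)] $\omega(s_{\lambda/\mu})=s_{\lambda'/\mu'}$
\cite[Theorem 7.15.6]{Sta99}.
\end{itemize}

\section{Main result}\label{sec:main}

From now on $\delta_n=(n,n-1,\ldots,1)$, the partition $\mu$ is contained in
$\delta_n$, and $d$ is the number of cells of $\delta_n/\mu$. We read the cells of
$\delta_n/\mu$ by rows, from the bottom row to the top one, and from left to right
within a row. A filling $R$ of this shape is determined by its \emph{reading
word} $\mread(R)$, the list of its entries in this order.

\begin{definition}[\cite{Shi99,AS12}]
Let $T_{\delta_n/\mu}$ be the filling with reading word $1\,2\cdots d$. A shifted
SYT $U$ with $d$ cells is \emph{$\delta_n/\mu$--compatible} if
\begin{itemize}
\item $i$ is a descent of $U$ whenever $i+1$ is directly right of $i$ in
$T_{\delta_n/\mu}$, and
\item $(i,j)$ is an ascent of $U$ whenever $j$ is directly above $i$ in
$T_{\delta_n/\mu}$.
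\end{itemize}
\end{definition}

\begin{theorem}[Ardila--Serrano {\cite[Theorem 4.10]{AS12}}]\label{th:main}
For every $\mu\subset\delta_n$,
\[
s_{\delta_n/\mu}=\sum_U P_{\sh(U)},
\]
where $U$ ranges over the $\delta_n/\mu$--compatible shifted SYT. In particular,
$s_{\delta_n/\mu}$ is Schur $P$-positive.
\end{theorem}

It is convenient to record only the row in which each entry of $U$ lies.

\begin{definition}
A word $w_1\cdots w_r$ of positive integers is a \emph{walk} from the strict
partition $\nu$ if $\nu+\eps_{w_1}+\cdots+\eps_{w_k}$ is a strict partition for
every $k\le r$. The walk \emph{ends} at $\nu+\eps_{w_1}+\cdots+\eps_{w_r}$.

A filling of $\delta_n/\mu$ by positive integers is \emph{row-strict} if it
increases strictly along rows and weakly down columns.
\end{definition}

Given a shifted SYT $U$, let $w_k$ be the row containing $k$. The map
$U\mapsto w(U)=w_1\cdots w_d$ is a bijection from the shifted SYT of shape
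$\lambda$ to the walks from $\emptyset$ to $\lambda$.

\begin{lemma}\label{lem:rows}
A shifted SYT $U$ with $d$ cells is $\delta_n/\mu$--compatible if and only if the
filling of $\delta_n/\mu$ with reading word $w(U)$ is row-strict.
\end{lemma}

\begin{proof}
Let $i<j$. Entries weakly northwest of $i$ are at most $i$, so $(i,j)$ is an
ascent exactly when $w_j\le w_i$. Also, $i+1$ cannot be strictly south and
strictly east of $i$, since the entry in the row of $i$ and the column of $i+1$
would lie between them. So $i$ is a descent exactly when $w_i<w_{i+1}$. These are
the inequalities that define a row-strict filling.
\end{proof}

\begin{example}
Here are $T_{4321/21}$ and the two $4321/21$--compatible shifted SYT:
\[
\young(::67,:45,23,1) \qquad\qquad
\young(1246,:357) \qquad \young(1246,:35,::7)
\]
Their walks $1121212$ and $1121213$ are the reading words of
\[
\young(::12,:12,12,1) \qquad\text{and}\qquad \young(::13,:12,12,1)\,.
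\]
Accordingly, $s_{4321/21}=P_{43}+P_{421}$.
\end{example}

By Lemma \ref{lem:rows}, Theorem \ref{th:main} is the case $\nu=\emptyset$ of the
next statement. Our induction requires all $\nu$ at once.

\begin{theorem}\label{th:product}
For every $\mu\subset\delta_n$ and every strict partition $\nu$,
\[
P_\nu\, s_{\delta_n/\mu}=\sum_R P_{\nu+\wt(R)},
\]
where $R$ ranges over the row-strict fillings of $\delta_n/\mu$ whose reading
word is a walk from $\nu$.
\end{theorem}

\begin{example}\label{ex:product}
The row-strict fillings of $\delta_2$ have reading words $abc$ with $a\ge b<c$.
Among these, only $112$ and $212$ are walks from $(2)$. Thus
$P_2\,s_{21}=P_{41}+P_{32}$.
\end{example}

\section{Adding a cell}\label{sec:cell}

If $(r,s)$ is a cell of $\delta_n/\mu$, then each of $(r,s+1)$ and $(r+1,s)$
belongs to $\delta_n/\mu$ precisely when $r+s\le n$. In other words:
\begin{equation}\label{eq:stair}
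\text{a cell has a neighbor to its right if and only if it has one below it.}
\end{equation}
This is the only property of the staircase needed in this section.

\begin{definition}
Two consecutive letters of a walk form a \emph{domino} if they are $i$ followed by
$i+1$, and the partition $\eta$ reached just before them has
$\eta_i=\eta_{i+1}+1$.
\end{definition}

\begin{lemma}\label{lem:domino}
Suppose that a walk with $d+1$ letters contains a domino $i,\,i+1$. Let $R^-$ and
$R^+$ be the fillings of $\delta_n/\mu$ whose reading words are obtained by
replacing this domino with the single letter $i$ and the single letter $i+1$,
respectively. Then $R^-$ is row-strict if and only if $R^+$ is.
\end{lemma}

\begin{proof}
Call the letters $i$ and $i+1$ \emph{relevant}. Part $i$ of the growing partition
exceeds part $i+1$ by exactly one, both just before and just after the domino,
and only relevant letters change these parts. This has two consequences.
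\begin{itemize}
\item[(a)] The first relevant letter after the domino cannot be $i+1$, by
\eqref{eq:add}.
\item[(b)] If the last relevant letter before the domino is $i$, then parts $i$
and $i+1$ were equal just before that letter, and so both were zero.
\end{itemize}
The fillings $R^-$ and $R^+$ differ in one cell $c$. Name the entries around it,
where they exist, as follows:
\[
\begin{array}{ccc}
\NW & N & \\
W & c & E\\
 & S & \SE
\end{array}
\]
In the walk, $W$ comes immediately before the domino and $E$ immediately after.

\smallskip
\noindent\textbf{Suppose $R^-$ is row-strict.} We must rule out $E=i+1$ and
$S=i$. By \eqref{eq:stair} we may assume that $E$ and $S$ both exist. Since $E>i$,
(a) gives $E\ge i+2$. Suppose that $S=i$. The letters between $S$ and the domino
are those to the right of $S$, which are at least $\SE\ge E\ge i+2$, and those to
the left of $c$, which are less than $i$. None is relevant, so by (b) part $i+1$
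is $0$ before the domino and $1$ after it. But then \eqref{eq:add} forbids the
next letter $E\ge i+2$.

\smallskip
\noindent\textbf{Suppose $R^+$ is row-strict.} We must rule out $W=i$ and
$N=i+1$. If $W=i$, then by (b) part $i$ was zero before $W$, so all earlier letters
are less than $i$. But by \eqref{eq:stair} there is an entry below $W$, which is
an earlier letter and is at least $i$. Hence $W<i$ if $W$ exists. Now suppose that
$N=i+1$. The letters between the domino and $N$ are those to the right of $c$,
which exceed $i+1$, and those to the left of $N$. If there are any of the latter,
then $W$ exists by \eqref{eq:stair}, and they are at most $\NW\le W<i$. So $N$ is
the first relevant letter after the domino, contrary to (a).
\end{proof}

\begin{proposition}\label{prop:commute}
Fix strict partitions $\nu$ and $\lambda$. Among the pairs $(i,R)$ of a positive
integer and a row-strict filling of $\delta_n/\mu$, those for which $i\,\mread(R)$
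is a walk from $\nu$ to $\lambda$ are as numerous as those for which
$\mread(R)\,i$ is.
\end{proposition}

\begin{proof}
Consider the walks $v=v_1\cdots v_{d+1}$ from $\nu$ to $\lambda$. Let $\A_j$
consist of those which become the reading word of a row-strict filling when $v_j$
is deleted. We want $|\A_1|=|\A_{d+1}|$, so it suffices to prove that
$|\A_j|=|\A_{j+1}|$ for $1\le j\le d$.

Let $\eta$ be the partition reached just before the letters $v_j=g$ and
$v_{j+1}=h$. Exchanging them gives another walk if and only if $\eta+\eps_h$ is a
strict partition. Since $\eta+\eps_g+\eps_h$ is one, \eqref{eq:add} shows that
this fails exactly when $g=h-1$ and $\eta_g=\eta_h+1$, that is, when the two
letters form a domino. We therefore obtain an involution $\tau_j$ on our walks by
fixing $v$ if $v_jv_{j+1}$ is a domino, and exchanging these letters otherwise.

We claim that $v\in\A_j$ if and only if $\tau_j(v)\in\A_{j+1}$. For a domino this
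is Lemma \ref{lem:domino}. Otherwise, deleting letter $j$ of $v$ and deleting
letter $j+1$ of $\tau_j(v)$ produce the same word.
\end{proof}

\begin{example}
Take the shape $\delta_2$, with $\nu=(1)$ and $\lambda=(3,2)$. Underlining the
letter to be deleted, the maps $\tau_1,\tau_2,\tau_3$ act by
\[
\underline{1}212\ \mapsto\ 1\underline{2}12\ \mapsto\ 11\underline{2}2\ \mapsto\
112\underline{2}.
\]
The first step meets a domino, and changes the reading word from $212$ to $112$.
\end{example}

\begin{remark}
Some hypothesis like \eqref{eq:stair} is necessary. For a single row of two cells
and $\nu=\emptyset$, the word $\underline{1}12$ is a walk, but no walk from
$\emptyset$ begins with two increasing letters.
\end{remark}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

We work with finitely many variables $x_1,\ldots,x_m$. Write
$\bar x=(x_2,\ldots,x_m)$ and $\bar\lambda=(\lambda_2,\lambda_3,\ldots)$, and let
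$[x_1^e]f$ be the coefficient of $x_1^e$ in $f$, a polynomial in $\bar x$. Let
$q_r$ be the generating function for the weakly increasing words of length $r$ in
$2'<2<\cdots<m'<m$ with no repeated primed letter. Thus $q_0=1$, and $q_r=0$ for
$r<0$. We will need no other property of these polynomials.

\begin{lemma}\label{lem:long}
If $\lambda$ is a strict partition and $e>\lambda_2$, then
$[x_1^e]P_\lambda=q_{\lambda_1-e}\,P_{\bar\lambda}(\bar x)$. In particular,
$P_\lambda$ has degree at most $\lambda_1$ in $x_1$.
\end{lemma}

\begin{proof}
The diagonal of a shifted SSYT is unprimed, so there is no $1'$, and the second
row starts with a letter at least $2$. Hence the $1$s form an initial segment of
the first row. The lower rows end by column $\lambda_2+1\le e$. So if there are
$e$ ones, the remaining cells form two pieces which are filled independently: the
last $\lambda_1-e$ cells of the first row, and the shifted shape $\bar\lambda$.
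\end{proof}

\begin{proof}[Proof of Theorems \ref{th:product} and \ref{th:main}]
Let $G_\mu(\nu)$ be the sum on the right side of Theorem \ref{th:product}. Let
$t_\mu$ be the sum of $x^R$ over all row-strict fillings $R$ of $\delta_n/\mu$;
transposing shows that $t_\mu=s_{\delta_n/\mu'}$. We prove that
\[
Y_\mu(\nu):=G_\mu(\nu)-P_\nu\,t_\mu
\]
vanishes for all $\mu$ and $\nu$, by induction on the number $m$ of variables. If
$d=0$ then $Y_\mu(\nu)=0$, and otherwise $Y_\mu(\nu)$ is homogeneous of positive
degree. This settles $m=0$. Now let $m\ge1$, fix $\mu$, and for each integer $a$
put
\[
Z_a(\nu)=[x_1^{\nu_1+a}]\,Y_\mu(\nu).
\]

\smallskip
\noindent\textbf{Step 1: A recurrence.} Summing over the $i$ for which
$\nu+\eps_i$ is a strict partition,
\begin{equation}\label{eq:rec}
\sum_i Y_\mu(\nu+\eps_i)=p_1\,Y_\mu(\nu).
\end{equation}
Indeed, $P_\nu t_\mu$ satisfies this recurrence by (F1). As for $G_\mu$, the sum
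$\sum_i G_\mu(\nu+\eps_i)$ has one term $P_\lambda$ for each walk $i\,\mread(R)$
from $\nu$ to $\lambda$, with $R$ row-strict. By (F1), the product $p_1G_\mu(\nu)$
has one term $P_\lambda$ for each walk $\mread(R)\,i$ from $\nu$ to $\lambda$. The
two agree by Proposition \ref{prop:commute}.

\smallskip
\noindent\textbf{Step 2: A long first row.} We claim that
\begin{equation}\label{eq:far}
Z_a(\nu)=0 \qquad\text{whenever}\qquad \nu_1>\nu_2+d+|a|.
\end{equation}
The $1$s of a row-strict filling $R$ of $\delta_n/\mu$ occupy a shape $\kappa/\mu$
with at most one cell in each row. Write $k=|\kappa|-|\mu|$. Erasing the $1$s and
lowering the other entries by one leaves a row-strict filling $\bar R$ of
$\delta_n/\kappa$, and $R\mapsto(\kappa,\bar R)$ is a bijection onto all such
pairs. Therefore $t_\mu=\sum_\kappa x_1^{k}\,t_\kappa(\bar x)$. Lemma
\ref{lem:long}, with $e=\nu_1+a-k>\nu_2$, gives
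\[
[x_1^{\nu_1+a}]\,P_\nu\, t_\mu
=\sum_\kappa q_{k-a}\,P_{\bar\nu}(\bar x)\,t_\kappa(\bar x).
\]
Since $\nu_1>\nu_2+d$, the second part cannot catch up with the first in $d$
steps. So $\mread(R)$ is a walk from $\nu$ if and only if $\mread(\bar R)$ is a
walk from $\bar\nu$. In that case $\lambda=\nu+\wt(R)$ has $\lambda_1=\nu_1+k$ and
$\bar\lambda=\bar\nu+\wt(\bar R)$. Lemma \ref{lem:long}, with
$e=\nu_1+a>\nu_2+d\ge\lambda_2$, gives
\[
[x_1^{\nu_1+a}]\,G_\mu(\nu)=\sum_\kappa q_{k-a}\,G_\kappa(\bar\nu)(\bar x).
\]
Subtracting, $Z_a(\nu)=\sum_\kappa q_{k-a}\,Y_\kappa(\bar\nu)(\bar x)$. This is
zero by induction, because $\bar x$ consists of $m-1$ variables.

\smallskip
\noindent\textbf{Step 3: Lengthening the first row.} We show by descending
induction on $a$ that $Z_a(\nu)=0$ for all $\nu$. This holds for $a>d$, by the
degree bound in Lemma \ref{lem:long}. The coefficient of $x_1^{\nu_1+a+1}$ in
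\eqref{eq:rec} is
\[
Z_a(\nu+\eps_1)+\sum_{i\ge2}Z_{a+1}(\nu+\eps_i)
=Z_a(\nu)+(x_2+\cdots+x_m)\,Z_{a+1}(\nu).
\]
If $Z_{a+1}$ vanishes identically, we get
$Z_a(\nu)=Z_a(\nu+\eps_1)=Z_a(\nu+2\eps_1)=\cdots$, and these terms are eventually
zero by \eqref{eq:far}. Thus every $Z_a$ vanishes, and $Y_\mu(\nu)=0$. This
completes the induction on $m$.

\smallskip
We have shown that $G_\mu(\nu)=P_\nu\,s_{\delta_n/\mu'}$. Taking $\nu=\emptyset$,
we see that $s_{\delta_n/\mu'}$ is a sum of Schur $P$-functions, so (F2) and (F3)
give $s_{\delta_n/\mu'}=\omega(s_{\delta_n/\mu'})=s_{\delta_n/\mu}$. This proves
Theorem \ref{th:product}, and by Lemma \ref{lem:rows} its case $\nu=\emptyset$ is
Theorem \ref{th:main}.
\end{proof}

\section{Further Work}\label{sec:further}

\begin{itemize}
\item Staircase skew shapes have also been studied for stable Grothendieck
polynomials and the $K$-theoretic analogues of the $P$-functions; see
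\cite{HMPSW}. Is there a set-valued version of Lemma \ref{lem:domino} that leads
to a rule like Theorem \ref{th:product} in that setting?
\item The proof in Section \ref{sec:proof} uses only the recurrence
\eqref{eq:rec} and the way in which a long first row splits off. It would be
interesting to know which other positive rules can be verified from these two
properties alone.
\end{itemize}

\end{document}
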